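\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\dis}{\mathfrak{d}}
\newcommand{\br}{\mathrm{r}}
\newcommand{\bR}{\mathrm{R}}
\newcommand{\tI}{\widetilde I}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
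\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\title{A short proof of the large deviation principle for the cutsets\\ in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} The edges of $\sZ^d/n$, $d\ge2$, carry independent bounded capacities with a common law, and a cutset separates two parts of the boundary of a Lipschitz domain. Dembin and Th\'eret stated a large deviation principle of speed $n^{d-1}$ for the almost minimal cutsets, and derived one for the maximal flow. We give a short proof of both. We first pass to a limit of configurations of given exponential cost, and then argue deterministically with one gluing lemma and one cost inequality. The printed statement needs corrections: some closures must be removed from the rate function, and an atom of the capacities at zero forces two restrictions. Each correction is justified by a counterexample.

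\section{Introduction}
\subsection{First definitions and main results}
\subsubsection{The environment, cutsets and sides}

The setting is that of Dembin and Th\'eret \cite{DT}. The nearest neighbour edges $e$ of $\sZ^d_n=\sZ^d/n$, $d\geq 2$, have independent capacities $t(e)$ of law $G$. We write $\cL^d$ for Lebesgue measure, $\cH$ for the $(d-1)$-dimensional Hausdorff measure, $|\cdot|$ for cardinality and $p_c(d)$ for the bond percolation threshold.

\begin{hypo}\label{hG}
The law $G$ is carried by a bounded interval $[0,M]$, and $G(\{0\})<1-p_c(d)$.
\end{hypo}
\begin{hypo}\label{hO}
The set $\Omega\subset\sR^d$ is open, bounded and connected, with Lipschitz boundary $\Gamma$. The sets $\Gamma^1,\Gamma^2\subset\Gamma$ are nonempty, relatively open and at positive distance. Their relative boundaries are $\cH$-null.
\end{hypo}

\noindent In \cite{DT} the boundary is also piecewise $\sC^1$, which we do not need. Let $\Omega_n=\{x\in\sZ_n^d:d_\infty(x,\Omega)<1/n\}$, and let $\Pi_n$ be the set of edges between its vertices. Let $\Gamma_n$ be the inner boundary of $\Omega_n$, that is, the set of its vertices having a neighbour outside it, and put
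\[\Gamma_n^j=\{x\in\Gamma_n:\ d_\infty(x,\Gamma^j)<1/n\le d_\infty(x,\Gamma^{3-j})\},\qquad j=1,2.\]
A \emph{cutset} is a set $\cE\subset\Pi_n$ that meets every path from $\Gamma^1_n$ to $\Gamma^2_n$ in $\Omega_n$. With $c(e)$ the midpoint of $e$, set
\[V(\cE)=\sum_{e\in\cE}t(e),\qquad \mu_n(\cE)=n^{1-d}\sum_{e\in\cE}t(e)\delta_{c(e)}.\]
The maximal flow $\phi_n$ is the least capacity $V(\cE)$ of a cutset, and $\sC_n(\ep)$ is the set of cutsets with $V(\cE)\le\phi_n+\ep n^{d-1}$. If $x\in\Gamma_n$, the cube $x+\,]-1/n,1/n[^d$ meets both $\Omega$ and its complement, so $d_\infty(x,\Gamma)<1/n$. Hence $|\Gamma_n|$ and $\phi_n$ are $O(n^{d-1})$.

Let $\br(\cE)$ be the set of vertices joined to $\Gamma^1_n$ in $\Pi_n\setminus\cE$, and let $\bR(\cE)=\br(\cE)+\frac1{2n}[-1,1]^d$. Whenever a set of vertices is compared in volume with a subset of $\sR^d$, it is fattened in the same way.

\medskip\noindent{\bf Sides.} A \emph{side} is a set $A$ with $\Gamma_n^1\subset A\subset\Omega_n\setminus\Gamma^2_n$. The set $\partial A$ of edges of $\Pi_n$ with exactly one endpoint in $A$ is a cutset. Conversely, if $\cE$ is a cutset, then $\br(\cE)$ is a side and $\partial\br(\cE)\subset\cE$. Thus $\phi_n=\min_AV(\partial A)$. A side is \emph{rooted} if $A=\br(\partial A)$, which means that all its components meet $\Gamma^1_n$. The sides $\br(\cE)$ are rooted.

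\subsubsection{The limiting objects and main results}

Let $\sC_{<\infty}$ be the class of Borel sets $E\subset\Omega$ of finite perimeter in $\Omega$. With $\partial^*$ the reduced boundary, the continuous cutset of $E$ is
\begin{equation}\label{defE}
\fE=(\partial^*E\cap\Omega)\cup\Big(\partial^*\Omega\cap\big((\Gamma^1\setminus\partial^*E)\cup(\Gamma^2\cap\partial^*E)\big)\Big).
\end{equation}
That of a set $F$ is written $\fF$. The flow constant $\nu_G(v)$ and the rate function $\cJ_v$ of a cylinder of direction $v$ are recalled in theorem \ref{RT}. On a surface with normal $v(x)$ we abbreviate $\nu_G(v(x))$ to $\nu_G$ and $\cJ_{v(x)}(f(x))$ to $\cJ(f)$. On surfaces, integrals and ``a.e.'' refer to $\cH$.

Let $\fT$ be the set of pairs $(E,f)$ such that $E\in\sC_{<\infty}$, $0\le f\le\nu_G$ a.e.\ on $\fE$, and $(E,f)$ is \emph{minimal}:
\begin{equation}\label{minimal}
\forall F\in\sC_{<\infty}\qquad\int_\fE f\le\int_{\fF\cap\fE}f+\int_{\fF\setminus\fE}\nu_G .
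\end{equation}
The further condition $\int_\fE f\le10d^2M\cH(\Gamma^1)$ of \cite{DT} follows by taking $F=\emptyset$, since $\nu_G\le dM$. Define
\[\tI(E,\nu)=\begin{cases}\int_\fE\cJ(f)&\text{if $\nu=f\cH|_\fE$ with $(E,f)\in\fT$,}\\+\infty&\text{otherwise.}\end{cases}\]
Borel sets are taken modulo null sets, with the distance $\dis(E,F)=\cL^d(E\Delta F)$. Finite measures carry the weak topology, metrized by the bounded Lipschitz distance. All our measures live on one compact set, so the vague topology would do as well. For a set $\cA$ of pairs $(E,\nu)$, put
\begin{align*}
\Prb_n^\ep(\cA)&=\Prb\big(\exists\cE\in\sC_n(\ep):\ (\bR(\cE),\mu_n(\cE))\in\cA\big),\\
\widehat\Prb_n^\ep(\cA)&=\Prb\big(\exists\cE\in\sC_n(\ep):\ (\bR(\cE),\mu_n(\cE))\in\cA,\ |\partial\br(\cE)|\le\ep n^d\big),\\
\mathbb Q_n^\ep(\cA)&=\Prb\big(\exists\text{ a side }A:\ \partial A\in\sC_n(\ep),\ (A,\mu_n(\partial A))\in\cA,\ |\partial A|\le\ep n^d\big).
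\end{align*}

\begin{thm}[Large deviation principle for the cutsets]\label{main}
Assume hypotheses \ref{hG} and \ref{hO}. Then $\tI$ is a good rate function.
\begin{enumerate}[(i)]
\item If $G(\{0\})=0$, then for every $\cA$
\begin{align}
\lim_{\ep\to0}\liminf_{n\to\infty}n^{1-d}\log\Prb_n^\ep(\cA)&\ge-\inf_{\mathring\cA}\tI,\label{LB}\\
\lim_{\ep\to0}\limsup_{n\to\infty}n^{1-d}\log\Prb_n^\ep(\cA)&\le-\inf_{\overline\cA}\tI.\label{UB}
\end{align}
\item Let $G(\{0\})>0$. Then \eqref{UB} holds for $\widehat\Prb_n^\ep$, and also for $\Prb_n^\ep$ if $\overline\cA$ is compact. If $d\ge3$, then \eqref{LB} holds for both. If $d=2$, it holds for both with the infimum restricted to the pairs such that $f>0$ a.e.\ on $\fE$.
\item In all cases, \eqref{LB} and \eqref{UB} hold for $\mathbb Q_n^\ep$.
\end{enumerate}
\end{thm}

\begin{rk}\label{corr}
Theorem 1.2 of \cite{DT} asserts \eqref{LB} and \eqref{UB} for $\Prb_n^\ep$ in all cases. Its rate function has $\Gamma^1\setminus\overline{\partial^*E}$ in \eqref{defE}, and $\overline\fF\cap\fE$ and $\fF\setminus\overline\fE$ in \eqref{minimal}. We do not prove that literal statement, because it is false. Section \ref{counter} shows, in the unit cube, that:
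\begin{enumerate}[(a)]
\item with the closures, the statement fails for every $G$;
\item if $G(\{0\})>0$, then \eqref{UB} fails for $\Prb_n^\ep$ and some closed set;
\item if $G(\{0\})>0$ and $d=2$, then \eqref{LB} fails at a pair with $f=0$.
\end{enumerate}
The bounds \eqref{LB} and \eqref{UB} determine a lower semicontinuous rate function, so the removal of the closures is the only possible repair of (a).
\end{rk}

The result for the maximal flow, theorem 1.4 of \cite{DT}, needs no restriction. Put
\[J(\lambda)=\inf\{\tI(E,\nu):\nu(\sR^d)=\lambda\},\qquad\lambda_{min}=\inf\{\lambda:J(\lambda)<\infty\},\qquad\phi_\Omega=\inf_{F\in\sC_{<\infty}}\int_\fF\nu_G.\]

\begin{thm}[Lower large deviation principle for the maximal flow]\label{flow}
Assume hypotheses \ref{hG} and \ref{hO}. Then $\phi_n/n^{d-1}$ obeys a large deviation principle with speed $n^{d-1}$ and good rate function $J$. This function is finite on $]\lambda_{min},\phi_\Omega]$ and infinite outside $[\lambda_{min},\phi_\Omega]$. If $\lambda<\lambda_{min}$, then $\Prb(\phi_n\le\lambda n^{d-1})=0$ for all large $n$.
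\end{thm}

\subsection{Background}
\subsubsection{Probabilistic background}

We use two published results. A \emph{cylinder} is a set $Z=S+[-h,h]v$, where $h>0$ and $S$ is a closed $(d-1)$-dimensional rectangle, of area $s(Z)>0$ and unit normal $v$. Let $\tau_n(Z)$ be the least capacity of a set of edges that separates, in $Z\cap\sZ_n^d$, the inner boundary vertices strictly below $S$ from those strictly above $S$.

\begin{thm}[Rossignol--Th\'eret {\cite[Proposition 3.7, Theorem 3.10]{RT}}]\label{RT}
Under hypothesis \ref{hG}, the variables $\tau_n(Z)/(s(Z)n^{d-1})$ obey a large deviation principle with speed $s(Z)n^{d-1}$. The rate function $\cJ_v$ depends on $Z$ only through $\pm v$. It is good and convex, it vanishes at a single point $\nu_G(v)>0$, and it is infinite on $]\nu_G(v),\infty[$.
\end{thm}

\noindent So $\cJ_v$ is non-increasing on $[0,\nu_G(v)]$, and
\begin{equation}\label{strict}
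0\le a<b\le\nu_G(v),\quad\cJ_v(b)<\infty\quad\Longrightarrow\quad\cJ_v(a)>\cJ_v(b).
\end{equation}
A flat cut gives $\nu_G\le dM$. The maps $\nu_G$ and $(v,\lambda)\mapsto\cJ_v(\lambda)$ are Borel, being iterated limits of Borel functions.

A \emph{box of size $L$} is a lattice cube $B$ with $L^d$ vertices. Consider bond percolation in $B$ with parameter $p>p_c(d)$, and let $\theta>0$ be the density of the infinite cluster at $p$. Let $Y_B$ be the total number of vertices in the clusters of $B$ that meet its inner boundary, and let $C_B$ be a largest such cluster.

\begin{thm}[Pisztora \cite{Pis} with \cite{GM}; Couronn\'e--Messikh \cite{CM} for $d=2$]\label{Pis}
For each $\gamma>0$ there is $c>0$ such that $\Prb(|C_B|\le(\theta-\gamma)L^d)\le\exp(-cL^{d-1})$ for all large $L$.
\end{thm}

\noindent Since $|C_B|\le Y_B$, and $\limsup\E Y_B/L^d\le\theta$ by the definition of $\theta$, it follows that
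\begin{equation}\label{L1}
|C_B|/L^d\to\theta\quad\text{and}\quad Y_B/L^d\to\theta\quad\text{in $L^1$ as $L\to\infty$}.
\end{equation}

\subsubsection{Some geometric tools}

The following facts can be found in \cite{AFP,Mag}. The subsets of a fixed ball with perimeter at most $\beta$ form a compact set for $\dis$. A set $E\in\sC_{<\infty}$ has finite perimeter in $\sR^d$, and $\nabla\chi_E=-n_E\cH|_{\partial^*E}$. At each point of $\partial^*E$, the blow-ups of $E$ tend to the half-space with outer normal $n_E$. At $\cH$-a.e.\ other point, $E$ has density $0$ or $1$. Hence, for a.e.\ $x\in\Gamma$,
\begin{equation}\label{trace}
x\notin\partial^*E\text{ and $E$ has density $0$ at $x$},\quad\text{or}\quad x\in\partial^*E\text{ and $\Omega\setminus E$ has density $0$ at $x$}.
\end{equation}

A \emph{surface} is a countably $(d-1)$-rectifiable Borel set $S$ with $\cH(S)<\infty$, for instance $\fE$. It has a normal $\pm v(x)$ a.e., and the normals of two surfaces agree a.e.\ on their intersection. For each pair $\pm v$, fix a closed unit cube centred at $0$ with a face normal to $v$. For $x\in S$, let $Q(x,r)$ be the image under $y\mapsto x+ry$ of the cube attached to $\pm v(x)$. Let $\rho$ be a finite measure. The existence of approximate tangent planes and the Besicovitch differentiation theorem give
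\begin{equation}\label{diff}
\lim_{r\to0}r^{1-d}\rho(Q(x,r))=\frac{d\rho}{d\cH|_S}(x)\qquad\text{for a.e.\ }x\in S,
\end{equation}
where the right side is the density of the absolutely continuous part of $\rho$.

\subsection{State of the art}

Cerf and Th\'eret showed that the lower deviations of $\phi_n$ have surface order \cite{CT3}, and proved a law of large numbers for the minimal cutsets \cite{CT1}. The form of the rate function and the notion of minimality are due to Dembin and Th\'eret \cite{DT}. We know of no other proof of their results, and we use none of their lemmas.

Several of our tools are borrowed. Covering a reduced boundary by small sets and cutting along a well chosen slice is the method of \cite{Cerf,CT3,DT}. It is also standard in the $\Gamma$-convergence of lattice energies, see \cite{BP}. Bounding a perimeter by coarse graining comes from the theory of the Wulff crystal \cite{Cerf}, and the sprinkling in lemma \ref{box} is that of \cite{ACCFR}. Strict monotonicity of the cost is used ball by ball in \cite[Section 4]{DT}. We use it once, for the integrated cost, in the spirit of the work of Verges \cite{Ver} on the random metric. Our ultrafilters are a form of the compactness approach to large deviations of O'Brien and Vervaat \cite{OV} and Puhalskii \cite{Puh}.

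\subsection{Sketch of the proof}

\noindent{\bf Step 1. Surgery.} We work with sides instead of sets of edges. Any vertex by vertex mixture of sides is a side, so we never have to check along paths that a set is a cutset. One gluing lemma covers all the constructions.

\smallskip\noindent{\bf Step 2. Limiting objects and upper bound.} Inside an event of probability at least $\exp(-Kn^{d-1})$, we take a limit of configurations that avoids all the events of smaller exponential order. Every cylinder then has a limiting flow, and disjoint cylinders cost at most $K$ in total. By blow-up, the union of two continuous cutsets costs at most $K$. A single comparison shows that limits of almost minimal sides belong to $\fT$.

\smallskip\noindent{\bf Step 3. Lower bound.} Given $(E,f)\in\fT$, we pay $K=\int_\fE\cJ(f)$ for a side close to $E$ with local capacity at most $f$. This exhausts the budget $K$. So no competitor is cheaper than $f$ on $\fE$, or cheaper than $\nu_G$ elsewhere, and \eqref{minimal} shows that our side is almost minimal.

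\smallskip
This removes from the proof of \cite{DT} the nested coverings and their calibration, the estimates in balls, and the triangle inequality and joint semicontinuity of $\cJ$. We also do without the law of large numbers and the upper deviations in $\Omega$. Theorem \ref{Pis} replaces the adaptation of Zhang's theorem \cite{Zh}.

\medskip\noindent{\bf Organization of the paper.} Section \ref{prel} contains the surgery and a percolation estimate. Section \ref{limits} studies the limits. Sections \ref{lower} and \ref{upper} give the two bounds, section \ref{end} completes the proofs of the theorems, and section \ref{counter} contains the counterexamples.

The constants $c,C>0$ may depend on $G$, on the domain and on the fixed continuous objects under study. They never depend on $n$ or on the small parameter $\eta$.

\section{Preliminary work}\label{prel}
\subsection{Vitali covering}

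\begin{lem}\label{cover}
Let $S$ be a surface, $h\ge0$ an integrable function on $S$, and $\eta>0$. Consider a property which, for a.e.\ $x\in S$, holds for $Q(x,r)$ when $r$ is small enough. There are finitely many disjoint cubes $Q_i=Q(x_i,r_i)$ with this property such that
\begin{equation}\label{cov}
\cH\Big(S\setminus\bigcup_iQ_i\Big)\le\eta,\qquad\sum_ir_i^{d-1}\le2\cH(S),
\end{equation}
and $\big|\sum_ir_i^{d-1}h(x_i)-\int_Sh\big|\le\eta$.
\end{lem}
\begin{proof}
Let $\delta>0$. By \eqref{diff} we may also require $r^{d-1}\le2\cH(S\cap Q)$ and $|r^{d-1}h(x)-\int_{S\cap Q}h|\le\delta r^{d-1}$. Any disjoint family of such cubes has $\sum r_i^{d-1}\le2\cH(S)$. The Vitali theorem \cite[Theorem 1.10]{Fal} provides a disjoint sequence for which either this sum diverges or almost all of $S$ is covered. So the latter holds. Take $\delta$ small and keep enough terms.
\end{proof}

\subsection{Discretization of a continuous cutset}

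\begin{lem}\label{disc}
Let $E\in\sC_{<\infty}$. There are deterministic sides $E_n$ with $\dis(E_n,E)\to0$ such that, for every closed set $T$,
\[\limsup_{n\to\infty}n^{1-d}\,|\{e\in\partial E_n:e\text{ has an endpoint in }T\}|\le C\,\cH(\fE\cap T),\]
where $C$ does not depend on $T$.
\end{lem}
\begin{proof}
For $y\in\Omega_n$, write $D_y^k=y+\,]-k/n,k/n[^d$. Since $\Omega$ is Lipschitz, $\cL^d(\Omega\cap D^2_y)\ge cn^{-d}$. Call $y$ \emph{full} if $E$ occupies more than half of $\Omega\cap D_y^2$. Let $E_n$ be the set of full vertices, with $\Gamma^1_n$ added and $\Gamma_n^2$ removed. The Lebesgue density theorem gives $\dis(E_n,E)\to0$. We count the endpoints $y\in T$ of edges of $\partial E_n$, using that the cubes $D_y^5$ have bounded overlap.

If $d_\infty(y,\Gamma)>4/n$, then $D_y^4\subset\Omega$, and both $E$ and $E^c$ occupy a fixed fraction of $D_y^4$. The relative isoperimetric inequality gives $\cH(\fE\cap D_y^4)\ge cn^{1-d}$. As $T$ is closed, there are at most $Cn^{d-1}(\cH(\fE\cap T)+o(1))$ such vertices.

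Each remaining $y$ satisfies $\cH(\Gamma\cap D_y^5)\ge cn^{1-d}$. So there are at most $Cn^{d-1}\cH(T_n)$ of them, where $T_n$ is the union of their sets $\Gamma\cap D_y^5$. By Fatou's lemma it suffices to show that a.e.\ $z\in\limsup T_n$ lies in $\fE\cap T$. Clearly $z\in T$. In the first case of \eqref{trace}, no vertex within $6/n$ of $z$ is full when $n$ is large. The edge must then touch $\Gamma^1_n$, so $z\in\overline{\Gamma^1}\setminus\partial^*E$. In the second case all these vertices are full, and $z\in\overline{\Gamma^2}\cap\partial^*E$. We conclude because $\cH(\overline{\Gamma^j}\setminus\Gamma^j)=0$.
\end{proof}

\subsection{Cutting and gluing}

Fix $\eta\in\,]0,1/4[$. For a set of vertices $U$ and a cube or box $Q$, let $\partial_QU$ be the set of edges with both endpoints in $Q$ and exactly one in $U$.

\begin{lem}\label{paste}
Let $Q=Q(x,r)$ and $U,W\subset Q\cap\sZ_n^d$, with $|U\Delta W|\le8\eta^2(rn)^d$. There is $s\in[(1-\eta)r,(1-\eta/2)r]$ such that the set $X$, equal to $U$ in $Q(x,s)$ and to $W$ outside, has the following property. With at most $C\eta(rn)^{d-1}$ exceptions, each edge of $\partial_QX$ belongs to $\partial_QU$, or belongs to $\partial_QW$ and has an endpoint outside $Q(x,(1-\eta)r)$.
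\end{lem}
\begin{proof}
An exceptional edge touches $U\Delta W$ and has exactly one endpoint in $Q(x,s)$. At most $16d\eta^2(rn)^d$ edges touch $U\Delta W$. If $s$ is uniform, each of them has the second property with probability at most $4/(\eta rn)$.
\end{proof}

Let $E\in\sC_{<\infty}$. We orient $\fE$ from the sources to the sinks: $v=n_E$ in $\Omega$, $v=-n_\Omega$ on $\Gamma^1$ and $v=n_\Omega$ on $\Gamma^2$. Given $x\in\fE$, the \emph{height} of a point $y$ is $(y-x)\cdot v(x)$, and $H$ is the half-space of negative heights. The cube $Q=Q(x,r)$ is \emph{adapted} to $E$ if $r\le\eta$ and:
\begin{enumerate}[label=(A\arabic*)]
\item $\cL^d((E\Delta H)\cap\Omega\cap Q)\le\eta^2r^d$;
\item $\cH\big(\fE\cap Q\setminus\mathring Q(x,(1-\eta)r)\big)\le d\eta r^{d-1}$;
\item if $x\in\Omega$, then $Q(x,2r)\subset\Omega$. If $x\in\Gamma^j$, then $\Gamma\cap Q(x,2r)\subset\Gamma^j$, and at the points of $Q(x,2r)$ of height outside $[-\eta^2r/2,\eta^2r/2]$, the set $\Omega$ agrees with $H^c$ if $j=1$ and with $H$ if $j=2$.
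\end{enumerate}
For a.e.\ $x\in\fE$ all small cubes are adapted. Indeed, (A1) follows from the blow-up of $E$ and \eqref{trace}, (A2) from \eqref{diff}, and (A3) from Rademacher's theorem. For large $n$, the set $\Gamma_n\cap Q$ is empty if $x\in\Omega$. If $x\in\Gamma^j$, it equals $\Gamma_n^j\cap Q$ and its heights lie in $]-\eta^2r,\eta^2r[$.

A \emph{patch} in $Q$ is a set $U\subset Q\cap\sZ_n^d$ that contains $\Gamma^1_n\cap Q$, avoids $\Gamma^2_n$, and differs from $H$ at no more than $4\eta^2(rn)^d$ vertices of $Q$. Its \emph{capacity} is $V(\partial_QU)$. Let $Z_Q$ be the cylinder formed by the points of $Q$ with height in $[\eta^2r,3\eta^2r]$, or in $[-3\eta^2r,-\eta^2r]$ if $x\in\Gamma^2$. Both $Q$ and $Z_Q$ are cylinders with normal $v(x)$ and base area $r^{d-1}$.

\begin{lem}\label{patch}
Let $Q$ be adapted to $E$. For large $n$ and all capacities in $[0,M]$:
\begin{enumerate}[(a)]
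\item there is a patch of capacity at most $\tau_n(Z_Q)$;
\item each side $A$ with $\dis(A,E)\le\eta^2r^d$ agrees on $Q\cap\Omega_n$ with a patch $A^Q$ such that $\partial_QA^Q\subset\partial A$; if $x\in\Omega$, the complement of $A^Q$ is a patch for the opposite orientation;
\item each patch $U$ satisfies $\tau_n(Q)\le V(\partial_QU)+C\eta(rn)^{d-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Remove an optimal cut from $Z_Q$. Let $U$ consist of the vertices of $Z_Q$ still joined to the lower half of its inner boundary, and of all vertices of $Q$ below $Z_Q$. Then $\partial_QU$ is contained in the cut. The set $\Gamma_n^1\cap Q$ lies below $Z_Q$ and $\Gamma_n^2\cap Q$ lies above it. Finally, $U$ differs from $H$ only in a slab of thickness $3\eta^2r$.

(b) Put $A^Q=(A\cup(\sZ_n^d\setminus\Omega_n))\cap Q$ if $x\in\Gamma^1$, and $A^Q=A\cap Q$ otherwise. The vertices of $Q$ outside $\Omega_n$ have the same status as those of $\Gamma_n\cap Q$, so $\partial_QA^Q\subset\partial A$. The errors from $A\Delta E$, from (A1) and from the slab of (A3) add up to at most $(3\eta^2+o(1))(rn)^d$ vertices. This proves both claims.

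(c) Apply lemma \ref{paste} with $W=H\cap Q\cap\sZ_n^d$. The set $X$ agrees with $H$ on the inner boundary of $Q$, so $\tau_n(Q)\le V(\partial_QX)$. At most $C\eta(rn)^{d-1}$ edges of $\partial_QW$ have an endpoint outside $Q(x,(1-\eta)r)$.
\end{proof}

\begin{lem}[Gluing]\label{glue}
Let $(Q_i)$ be finitely many disjoint cubes adapted to $E$ that satisfy \eqref{cov} with $S=\fE$. For large $n$ and any patches $U_i$ in $Q_i$, there is a side $A$ such that
\[\dis(A,E)\le C\eta,\qquad\Big|\partial A\setminus\bigcup_i\partial_{Q_i}U_i\Big|\le C\eta n^{d-1}.\]
If $d\ge3$, then $A$ can be chosen rooted.
\end{lem}
\begin{proof}
Apply lemma \ref{paste} to $U_i$ and $W=E_n^{Q_i}$, obtaining $X_i$. Let $A\subset\Omega_n$ agree with $X_i$ in each $Q_i$ and with $E_n$ elsewhere. This is a side. The first bound holds because $\sum r_i^d\le2\eta\cH(\fE)$. With at most $C\eta n^{d-1}$ exceptions, an edge of $\partial A\setminus\bigcup\partial_{Q_i}U_i$ lies in $\partial E_n$ and touches the closed set $T=\sR^d\setminus\bigcup\mathring Q(x_i,(1-\eta)r_i)$. By (A2) and \eqref{cov}, $\cH(\fE\cap T)\le C\eta$. Lemma \ref{disc} gives the second bound.

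Now let $d\ge3$. The subset $E_n\setminus\bigcup Q_i$ of $A$ has at most $Cn^{d-1}$ boundary edges in $\sZ_n^d$. By the isoperimetric inequality, a component of it with $m\le(\eta n)^d$ vertices has at least $cm/(\eta n)$ boundary edges. These small components thus contain at most $C\eta n^d$ vertices in all. There are at most $C\eta^{-d}$ other components, and they all meet a compact subset of $\Omega$ that does not depend on $n$.

Fix a segment from a point $z\in\Omega$ to a point outside $\overline\Omega$, within an open ball that meets $\Gamma$ only in $\Gamma^1$. From each large component, follow a lattice path of length $O(n)$ that goes to $z$ at a fixed positive distance from $\Gamma$, and then along the segment. Stop at the first vertex of $\Gamma_n$, which lies in $\Gamma^1_n$. Adding these paths to $A$ gives a side $A'$, with $O(n)=o(n^{d-1})$ new vertices and boundary edges. The rooted side $\br(\partial A')\subset A'$ contains the large components, and its boundary is contained in $\partial A'$. It satisfies both bounds.
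\end{proof}

\subsection{An estimate in a box}

A box $\Lambda$ of size $N$ is \emph{$\gamma$-mixed} for a set $A$ if $\gamma N^d\le|A\cap\Lambda|\le(1-\gamma)N^d$.

\begin{lem}\label{box}
For each $\gamma\in\,]0,1/2[$ there is $b=b(\gamma)>0$ with the following property. Call a box $\Lambda$ of size $N$ \emph{bad} if it is $\gamma$-mixed for some $A$ with $|\partial_\Lambda A|\le bN^d$ and $V(\partial_\Lambda A)\le bN^{d-1}$. Then $\Prb(\Lambda\text{ is bad})\le\exp(-bN^{d-1})$ for large $N$.
\end{lem}
\begin{proof}
Choose $a>0$ and $q\in\,]0,1[$ such that $p=q\,G(]a,M])>p_c(d)$. Open each edge with $t(e)>a$ independently with probability $q$, and close all the other edges. Let $\kappa=\gamma\theta/8$. By \eqref{L1}, fix $L$ such that $\E(Y_B-\theta L^d)^+\le\kappa L^d$ for boxes $B$ of size $L$. Pack $\Lambda$ with such boxes, leaving out at most $dLN^{d-1}$ vertices. By theorem \ref{Pis} and Hoeffding's inequality, there is $c_0>0$ such that, with probability at least $1-\exp(-c_0N^{d-1})$,
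\begin{equation}\label{giant}
|C_\Lambda|\ge(\theta-\kappa)N^d\qquad\text{and}\qquad\sum_B(Y_B-\theta L^d)^+\le2\kappa N^d.
\end{equation}

Suppose that $A$ makes $\Lambda$ bad and that all edges of $\partial_\Lambda A$ are closed. Passing to the complement if needed, assume that $A\cap C_\Lambda=\emptyset$. A box $B$ that meets $C_\Lambda$ either avoids $A$ or contains an edge of $\partial_\Lambda A$. These boxes therefore cover at most $(1-\gamma+bL^d)N^d$ vertices. Since $|C_\Lambda\cap B|\le Y_B$, \eqref{giant} would give
\[\theta-\kappa\le\theta(1-\gamma+bL^d)+2\kappa+dL/N.\]
This is false if $bL^d\le\gamma/4$ and $N$ is large, so \eqref{giant} fails.

If $A$ makes $\Lambda$ bad, at most $bN^{d-1}/a$ edges of $\partial_\Lambda A$ have $t(e)>a$. Conditioning on the capacities, we get
\[\Prb(\Lambda\text{ is bad})\,(1-q)^{bN^{d-1}/a}\le\exp(-c_0N^{d-1}).\]
It remains to take $b$ small.
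\end{proof}

\section{Properties of the limiting objects}\label{limits}
\subsection{Limits of level $K$}

Consider the set of all pairs $(n,t)$, where $t$ is a configuration of capacities in $[0,M]$ on $\sZ_n^d$. A subset of it is a sequence of events $D=(D_n)$. For $K\in[0,\infty[$, call $D$ \emph{$K$-negligible} if
\[\limsup_{n\to\infty}n^{1-d}\log\Prb(D_n)<-K,\]
with outer probability if necessary. A finite union of $K$-negligible sets is $K$-negligible. An ultrafilter $\cU$ on the pairs $(n,t)$ has \emph{level $K$} if it contains no $K$-negligible set. It then has every level $K'\ge K$ too.

Once $\cU$ is given, \emph{eventually} means ``on a set that belongs to $\cU$'', and limits and the symbol $o(\cdot)$ are taken along $\cU$. Only three properties are needed:
\begin{itemize}
\item finitely many statements that hold eventually also hold together eventually;
\item every map with values in a compact metric space has a limit;
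\item every $K$-negligible event eventually fails.
\end{itemize}
In particular $n\to\infty$, and $\phi=\lim\phi_n/n^{d-1}$ exists. By Hoeffding's inequality, an average of at least $cn^d$ independent copies of a bounded variable converges to its mean.

Along $\cU$, a side means a choice of a side $A$ for each $(n,t)$. We write $A\to(E,\nu)$ if $\dis(A,E)\to0$ and $\mu_n(\partial A)\to\nu$. We call $A$ \emph{thin} if $|\partial A|=o(n^d)$, and \emph{optimal} if it is thin and $V(\partial A)/n^{d-1}\to\phi$.

\begin{lem}\label{exist}
Let $P_1,P_2,\dots$ be properties of $(n,t,A)$, each implying the previous one. Assume that no event $D^k=\{\text{some side satisfies }P_k\}$ is $K$-negligible. Then there are an ultrafilter of level $K$ and a side that satisfies each $P_k$ eventually.
\end{lem}
\begin{proof}
The sets $D^k\setminus D$, with $D$ $K$-negligible, are nonempty and form a filter base. Take an ultrafilter containing them. For each $(n,t)$, choose a side satisfying $P_k$ with $k\le n$ as large as possible, or any side if there is none.
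\end{proof}

In the rest of this section, $\cU$ is an ultrafilter of level $K$.

\begin{lem}\label{thin}
\begin{enumerate}[(a)]
\item A side that converges for $\dis$ is thin.
\item If $G(\{0\})=0$, a side with $V(\partial A)=O(n^{d-1})$ is thin.
\item There is an optimal side.
\end{enumerate}
\end{lem}
\begin{proof}
(a) With $(e_i)$ the canonical basis, $|\partial A|\le n^d\sum_i\dis(A,A+e_i/n)$. Translations are continuous in $L^1$, so the sum tends to $0$.

(b) Call an edge open if $t(e)>0$. For each $a>0$, the number of open edges in $\partial A$ is at most
\[V(\partial A)/a+|\{e\in\Pi_n:0<t(e)\le a\}|\le\big(C\,G(]0,a])+o(1)\big)n^d.\]
So this number is $o(n^d)$, for any $G$. If $G(\{0\})=0$, eventually all edges are open.

(c) Among the sides with $V(\partial A)=\phi_n$, take one that minimizes $|\partial A|$. Tile the lattice with boxes of size $L$. By the proof of (b), all but $o(n^d)$ of the boxes $B$ that meet $\Omega_n$ lie in $\Omega_n\setminus\Gamma_n$ and have no open edge in $\partial_BA$. In such a box, each open cluster lies inside or outside $A$. Give the status of $C_B$ to all the clusters that miss the inner boundary of $B$. This changes $\partial A$ only inside $B$, preserves the capacity, and leaves at most $2d(Y_B-|C_B|)$ boundary edges in $B$. By the choice of $A$, we get $|\partial_BA|\le2d(Y_B-|C_B|)$. Adding the edges between boxes,
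\[\lim n^{-d}|\partial A|\le C\big(L^{-d}\,\E(Y_B-|C_B|)+1/L\big).\]
Let $L\to\infty$ and use \eqref{L1} with $p=1-G(\{0\})$.
\end{proof}

For a cylinder $Z$, let $\tau(Z)=\lim\tau_n(Z)/(s(Z)n^{d-1})$. Finitely many disjoint cylinders $Z_i$, with normals $v_i$, satisfy
\begin{equation}\label{budget}
\sum_is(Z_i)\,\cJ_{v_i}(\tau(Z_i))\le K.
\end{equation}
Indeed, for each $\delta>0$, all the rescaled flows are eventually within $\delta$ of their limits. If \eqref{budget} failed, this event would be $K$-negligible for small $\delta$, by independence, theorem \ref{RT} and lower semicontinuity. In particular,
\begin{equation}\label{typical}
\tau(Z)\le\nu_G(v)\qquad\text{for every cylinder $Z$ with normal $v$}.
\end{equation}

Let $E\in\sC_{<\infty}$ and let $\nu$ be a finite measure. On any surface $S$, define the \emph{local capacity}
\[g_{E,\nu}=\min\Big(\frac{d\nu}{d\cH|_\fE},\nu_G\Big)\ \text{ on }S\cap\fE,\qquad g_{E,\nu}=\nu_G\ \text{ on }S\setminus\fE.\]

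\begin{lem}[Cost inequality]\label{cost}
If $A\to(E,\nu)$ and $A'\to(F,\rho)$ with $E,F\in\sC_{<\infty}$, then
\[\int_{\fE\cup\fF}\cJ\big(\min(g_{E,\nu},g_{F,\rho})\big)\le K.\]
\end{lem}
\begin{proof}
Let $g$ be the minimum and $S=\fE\cup\fF$. If $Q=Q(x,r)$ is adapted to $E$, lemma \ref{patch}(b) and (c) give $\tau(Q)\le r^{1-d}\nu(Q)+C\eta$, because $Q$ is closed. The same holds for $(F,\rho)$. Let $r\to0$, and then $\eta\to0$ along a sequence. By \eqref{diff} and \eqref{typical},
\[\limsup_{r\to0}\tau(Q(x,r))\le g(x)\qquad\text{for a.e.\ }x\in S.\]
Let $h=\min(m,(1-1/m)\cJ(g))$ with $m\ge2$. Each $\cJ_v$ is lower semicontinuous, and non-increasing on $[0,\nu_G(v)]$. So for a.e.\ $x$ and small $r$ we have $\cJ_{v(x)}(\tau(Q(x,r)))\ge h(x)$. Lemma \ref{cover} and \eqref{budget} give $\int_Sh\le K$. Let $m\to\infty$.
\end{proof}

\subsection{Limits of optimal sides}

\begin{prop}\label{limit}
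Every optimal side $A$ converges to a pair $(E,\nu)$ with $\nu(\sR^d)=\phi$ and $\tI(E,\nu)\le K$. This pair lies in a compact set that depends only on $K$, $G$ and the domain.
\end{prop}
\begin{proof}
{\bf Step 1. Convergence.} The measures $\mu_n(\partial A)$ live on a fixed compact set and their masses tend to $\phi\le C$. So they converge to a measure $\nu$ of mass $\phi$.

Fix $\gamma\in\,]0,1/2[$ and $\delta\in\,]0,1[$, and tile $\sZ_n^d$ with boxes of size $N\sim\delta n$. We claim that eventually at most $C_\gamma\delta^{1-d}$ boxes are $\gamma$-mixed for $A$, where $C_\gamma$ depends on $\gamma$ and $K$ but not on $\delta$, $A$ or $\cU$. Let $b=b(\gamma)$. Since $A$ is thin, eventually each mixed box $\Lambda$ meets $\Gamma_n$, or lies in $\Omega_n$ and has $V(\partial_\Lambda A)>bN^{d-1}$, or lies in $\Omega_n$ and is bad. There are at most $C(1+1/b)\delta^{1-d}$ boxes of the first two kinds. By lemma \ref{box} and independence, the probability of at least $m$ boxes of the third kind is at most $2^{C\delta^{-d}}\exp(-bmN^{d-1})$. This event is $K$-negligible for $m=(K+1)\delta^{1-d}/b$, which proves the claim.

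Take $\delta<1/2$, and let $A_\delta$ be the union of the boxes in which $A$ has a strict majority. Consider two adjacent boxes, exactly one of which is in $A_\delta$. They lie in a common box of one of the $2^d$ coarser tilings of size $2N$, and that box is $2^{-d-1}$-mixed. By the claim for these tilings, $A_\delta$ eventually has perimeter at most a constant $\beta$, independent of $\delta$. Moreover, eventually
\[\dis(A,A_\delta)\le C\gamma+2C_\gamma\delta.\]
Let $\delta\to0$ and then $\gamma\to0$. The distance from $A$ to the compact set of subsets of a fixed ball with perimeter at most $\beta$ tends to $0$. So $A$ converges to an element $E$ of that set, and $E\subset\Omega$ up to a null set.

\smallskip\noindent{\bf Step 2. Comparison.} We show that
\begin{equation}\label{compare}
\forall F\in\sC_{<\infty}\qquad\phi\le\int_\fF g,\qquad\text{where }g=g_{E,\nu}.
\end{equation}
Fix $\eta$. For a.e.\ $x\in\fF$ and small $r$, the cube $Q=Q(x,r)$ is adapted to $F$. We check that it eventually contains a patch for $F$ of capacity at most $(g(x)+\eta)(rn)^{d-1}$. If $g(x)=\nu_G$, this follows from lemma \ref{patch}(a) and \eqref{typical}. Otherwise $x\in\fE$, and we may assume that $Q$ is also adapted to $E$ and that $\nu(Q)<(g(x)+\eta)r^{d-1}$. We then use $A^Q$ if the orientations of $\fE$ and $\fF$ agree at $x$. If they do not, then $x\in\Omega$ and we use its complement.

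Apply lemma \ref{cover} with $S=\fF$ and $h=g$, and glue the patches by lemma \ref{glue}. Eventually there is a side of capacity at most $(\int_\fF g+C\eta)n^{d-1}$. This proves \eqref{compare}.

\smallskip\noindent{\bf Step 3. Conclusion.} Let $f=d\nu/d\cH|_\fE$. For $F=E$, \eqref{compare} reads $\nu(\sR^d)\le\int_\fE\min(f,\nu_G)$. So $\nu=f\cH|_\fE$ and $f\le\nu_G$ a.e. For general $F$, \eqref{compare} is then \eqref{minimal}. Thus $(E,f)\in\fT$, and lemma \ref{cost} with $A'=A$ gives $\tI(E,\nu)\le K$.
\end{proof}

\section{Lower bound}\label{lower}

\begin{prop}\label{realize}
Let $(E,f)\in\fT$ and $\nu=f\cH|_\fE$, with $K=\tI(E,\nu)<\infty$. Let $\cN$ be an infinite set of positive integers. There are an ultrafilter of level $K$ containing $\{n\in\cN\}$ and an optimal side $A\to(E,\nu)$. If $d\ge3$, or if $f>0$ a.e.\ on $\fE$, then $A$ can be chosen eventually rooted.
\end{prop}
\begin{proof}
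{\bf Step 1. A side with local capacity at most $f$.} Apply lemma \ref{cover} with $S=\fE$ and $h=\cJ(f)$, asking that the cubes be adapted to $E$ and satisfy $f(x_i)r_i^{d-1}\le\nu(Q_i)+\eta r_i^{d-1}$. By independence and theorem \ref{RT}, the event
\[\bigcap_i\big\{\tau_n(Z_{Q_i})<(f(x_i)+\eta)(r_in)^{d-1}\big\}\]
has probability at least $\exp(-(K+2\eta)n^{d-1})$ for all large $n$. On this event, lemmas \ref{patch}(a) and \ref{glue} give a side $A$ with $\dis(A,E)\le C\eta$, rooted if $d\ge3$. After deleting a mass of at most $C\eta$, the measure $\mu_n(\partial A)$ is carried by the cubes and gives each $Q_i$ a mass of at most $\nu(Q_i)$. Spreading this mass over $Q_i$ proportionally to $\nu$ moves it by at most $\sqrt d\,\eta$. So $(A,\mu_n(\partial A))$ is within $C\eta$ of the compact set $\{E\}\times\{\nu':0\le\nu'\le\nu\}$.

Let $P_k$ say that $n\in\cN$, that $(A,\mu_n(\partial A))$ is within $1/k$ of this compact set, and that $A$ is rooted if $d\ge3$. Since $\eta$ is arbitrarily small, lemma \ref{exist} applies. We get an ultrafilter of level $K$ and a side $A\to(E,\nu')$ with $\nu'\le\nu$.

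\smallskip\noindent{\bf Step 2. This side is optimal.} By lemma \ref{thin}(c) and proposition \ref{limit}, some optimal side converges to a pair $(F,g\cH|_\fF)$ with $(F,g)\in\fT$. Extend $f$ and $g$ to $\fE\cup\fF$ by the value $\nu_G$. Since $g_{E,\nu'}\le f$, lemma \ref{cost} gives
\[\int_{\fE\cup\fF}\cJ(\min(f,g))\le K=\int_{\fE\cup\fF}\cJ(f)<\infty.\]
By \eqref{strict}, $g\ge f$ a.e. The minimality of $(E,f)$ now yields
\[\phi=\int_\fF g\ge\int_\fF f\ge\int_\fE f=\nu(\sR^d)\ge\nu'(\sR^d)\ge\phi.\]
So $\nu'=\nu$, and $A$ is optimal by lemma \ref{thin}(a).

\smallskip\noindent{\bf Step 3. Rooting when $f>0$.} Let $A'=\br(\partial A)$. As $A'\subset A$ and $\partial A'\subset\partial A$, the rooted side $A'$ is optimal, and $V(\partial A\setminus\partial A')=o(n^{d-1})$. By proposition \ref{limit}, $A'\to(E',\nu)$ with $E'\subset E$ and $\tI(E',\nu)\le K$. The measure $\nu$ is carried by $\fE'$, so $\fE\subset\fE'$ up to a null set, and
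\[K\ge\tI(E',\nu)=K+\int_{\fE'\setminus\fE}\cJ(0).\]
Since $\cJ_v(0)>0$, we get $\fE'=\fE$ a.e. The inclusion $E'\subset E$ forces $n_{E'}=n_E$ on $\partial^*E'\cap\partial^*E$. Hence $\nabla\chi_{E'}=\nabla\chi_E$ in $\Omega$, and $\chi_E-\chi_{E'}$ is constant in $\Omega$. The value $1$ would give $\fE=\Gamma^2$ and $\fE'=\Gamma^1$ a.e., which is absurd. So $E'=E$, and we replace $A$ by $A'$.
\end{proof}

\begin{lem}\label{noatom}
If $G(\{0\})=0$, then $\cJ_v(0)=\infty$ for all $v$. Consequently $f>0$ a.e.\ whenever $\int_\fE\cJ(f)<\infty$.
\end{lem}
\begin{proof}
Fix $q\in\,]0,1-p_c(d)[$ and a cylinder $Z$ with normal $v$ and $s(Z)=1$. For capacities of law $q\delta_0+(1-q)\delta_1$, theorem \ref{RT} gives $c>0$ such that $\Prb(\tau_n(Z)<cn^{d-1})\le\exp(-cn^{d-1})$ for large $n$. Given $m$, choose $a>0$ with $G([0,a])\le q^m$. We can couple $t$ with $m$ independent Bernoulli configurations $t_1,\dots,t_m$ of the above law so that $t\ge a\max_jt_j$. Under $G$ we then have $\Prb(\tau_n(Z)<acn^{d-1})\le\exp(-mcn^{d-1})$. Thus $\cJ_v(0)\ge mc$ for every $m$.
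\end{proof}

\begin{proof}[Proof of the lower bounds in theorem \ref{main}]
Let $(E,\nu)\in\mathring\cA$ with $K=\tI(E,\nu)<\infty$, and let $\ep>0$. Let $D_n$ be the event that defines $\mathbb Q_n^\ep(\cA)$. If $\liminf n^{1-d}\log\Prb(D_n)<-K$, then $D\cap\{n\in\cN\}$ is $K$-negligible for some infinite $\cN$. But this set belongs to the ultrafilter of proposition \ref{realize}, a contradiction.

When the side $A$ is rooted, $\cE=\partial A$ satisfies $\br(\cE)=A$. So the same argument applies to $\widehat\Prb_n^\ep\le\Prb_n^\ep$ if $d\ge3$ or $f>0$ a.e. By lemma \ref{noatom}, this covers the case $G(\{0\})=0$.
\end{proof}

\section{Upper bound}\label{upper}

\begin{proof}[Proof of the upper bounds in theorem \ref{main}]
Suppose that the left side of \eqref{UB} is at least $-K$, with $K<\infty$. We must find a point of $\overline\cA$ where $\tI\le K$. By monotonicity in $\ep$, the defining event is not $K$-negligible for any $\ep=1/k$. Apply lemma \ref{exist} to the sides $A=\br(\cE)$ that appear in these events; for $\mathbb Q_n^\ep$, use the given sides $A$ and put $\cE=\partial A$. We get an ultrafilter of level $K$, a side $A$ and a cutset $\cE\supset\partial A$ such that $V(\cE)/n^{d-1}\to\phi$ and eventually $(A,\mu_n(\cE))\in\cA$.

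The side $A$ is thin. For $\widehat\Prb_n^\ep$ and $\mathbb Q_n^\ep$ this is part of the event. For $\Prb_n^\ep$ it follows from lemma \ref{thin}(b) if $G(\{0\})=0$, and from lemma \ref{thin}(a) if $\overline\cA$ is compact. Since $\phi_n\le V(\partial A)\le V(\cE)$, the side $A$ is optimal and $V(\cE\setminus\partial A)=o(n^{d-1})$. By proposition \ref{limit}, $(A,\mu_n(\cE))$ converges to a pair where $\tI\le K$, and this pair is in $\overline\cA$.
\end{proof}

\section{Lower large deviation principle}\label{end}

\begin{proof}[End of the proof of theorem \ref{main}]
It remains to show that $\{\tI\le K\}$ is compact. By proposition \ref{realize}, each of its points is the limit of an optimal side along an ultrafilter of level $K$. So it is relatively compact, by proposition \ref{limit}. Let $(E,\nu)$ be in its closure. Let $P_k$ say that $\partial A\in\sC_n(1/k)$, that $|\partial A|\le n^d/k$, and that $(A,\mu_n(\partial A))$ is within $1/k$ of $(E,\nu)$. For each $k$, the event that some side satisfies $P_k$ belongs to an ultrafilter of level $K$, so it is not $K$-negligible. Lemma \ref{exist} gives an optimal side converging to $(E,\nu)$ at level $K$. By proposition \ref{limit}, $\tI(E,\nu)\le K$.
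\end{proof}

\begin{proof}[Proof of theorem \ref{flow}]
{\bf Step 1. The two bounds.} The function $J$ is good because $\tI$ is good and the total mass is continuous. Let $T$ be closed, and suppose that $\{\phi_n/n^{d-1}\in T\}$ is not $K$-negligible. By lemma \ref{exist} this event belongs to an ultrafilter of level $K$, along which $\phi\in T$. Lemma \ref{thin}(c) and proposition \ref{limit} give $J(\phi)\le K$. This is the upper bound. The lower bound follows as in section \ref{lower}, because $\phi=\nu(\sR^d)$ in proposition \ref{realize}.

\smallskip\noindent{\bf Step 2. The domain of $J$.} By \eqref{minimal} and $f\le\nu_G$, we have $J=\infty$ above $\phi_\Omega$. By definition $J=\infty$ below $\lambda_{min}$. Step 1 with $T=\sR_+$ and $K=0$ gives a pair where $\tI=0$. For this pair $f=\nu_G$, so its mass is at least $\phi_\Omega$. Hence $J(\phi_\Omega)=0$.

Let $\lambda'<\lambda<\phi_\Omega$. Replace the capacities in $\Pi_n$ by independent copies, one at a time. All intermediate configurations have the same law, and each replacement changes $\phi_n$ by at most $M$. Therefore
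\[\Prb(\phi_n<\lambda n^{d-1})\,\Prb(\phi_n>\lambda n^{d-1})\le|\Pi_n|\;\Prb(|\phi_n-\lambda n^{d-1}|\le M).\]
By step 1, $J(\lambda)\le J(\lambda')+J(\phi_\Omega)=J(\lambda')$. So $J$ is finite on $]\lambda_{min},\phi_\Omega]$.

\smallskip\noindent{\bf Step 3. The role of $\lambda_{min}$.} Let $\delta_G$ be the minimum of the support of $G$, and let $m_n\le Cn^{d-1}$ be the least cardinality of a cutset. Suppose that $\Prb(\phi_n\le\lambda n^{d-1})>0$ for infinitely many $n$. For these $n$ we have $\delta_Gm_n\le\lambda n^{d-1}$, and so, for every $\eta>0$,
\[\Prb\big(\phi_n\le(\lambda+C\eta)n^{d-1}\big)\ge G([0,\delta_G+\eta])^{Cn^{d-1}}.\]
The upper bound gives $\lambda_{min}\le\lambda+C\eta$. Let $\eta\to0$.
\end{proof}

\section{Counterexamples to the uncorrected statement}\label{counter}

We prove the claims of remark \ref{corr}. Nothing above depends on this section. Let $\Omega=\,]0,1[^d$, and let $\Gamma^1,\Gamma^2$ be the open faces $\{x_1=0\}$ and $\{x_1=1\}$. We use one more result: the flow between two opposite faces of a straight box, divided by their area times $n^{d-1}$, obeys the principle of theorem \ref{RT} with rate function $\cJ_{e_1}$ \cite[Theorem 3.17]{RT}. With theorem \ref{flow}, this gives $\phi_\Omega=\nu_G(e_1)$. Hence $E_0=\Omega\cap\{x_1<1/2\}$ and $\nu_0=\nu_G(e_1)\cH|_{\fE_0}$ satisfy $\tI(E_0,\nu_0)=0$. By theorem \ref{main}, for each $\ep>0$ and each neighbourhood $\cA$ of this pair,
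\begin{equation}\label{likely}
\Prb_n^\ep(\cA)=\exp(-o(n^{d-1})).
\end{equation}

\noindent{\bf (a) The closures.} Let $F$ be a union of disjoint closed balls in $\Omega\cap\{x_1<1/4\}$, locally finite in $\Omega$, that accumulate at every point of $\Gamma^1$ and have total perimeter less than $\nu_G(e_1)/(dM)$. Then $\Gamma^1\subset\overline{\partial^*F}$. With the definitions of \cite{DT}, $\fF$ consists of the spheres only and $\overline\fF\cap\fE_0=\emptyset$. So $F$ violates the minimality of $(E_0,\nu_G(e_1))$, and the rate function of \cite{DT} is infinite at $(E_0,\nu_0)$. By \eqref{likely}, it cannot both be lower semicontinuous and satisfy \eqref{UB}.

\medskip\noindent{\bf (b) Holes of zero capacity.} Let $G(\{0\})>0$, and pack $E_0$ with boxes of size $3$. There is $c>0$ such that, outside an event of probability exponentially small in $n^d$, at least $2cn^d$ of them have only edges of zero capacity at their centre. By \eqref{likely}, with probability $\exp(-o(n^{d-1}))$ this occurs together with a rooted side $A$ such that $\partial A\in\sC_n(\ep)$ and $\dis(A,E_0)<c/2$. At least $cn^d$ of these boxes then lie in $A$. Remove their centres. We obtain a rooted side $A'$ with the same capacity, and $\dis(A',A'+e_1/n)\ge c$.

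Let $\mathcal K$ be the set of first coordinates of the pairs with $\tI\le1$. It is compact, so $\dis(E,E+e_1/n)\to0$ uniformly on $\mathcal K$. Hence $\dis(A',\mathcal K)\ge c/3$ for large $n$. The closed set $\{(E,\nu):\dis(E,\mathcal K)\ge c/3\}$ violates \eqref{UB}. The same argument applies to any good rate function.

\medskip\noindent{\bf (c) Islands in the plane.} Let $d=2$ and $G(\{0\})>0$, so that $\cJ_{e_1}(0)\le-\log G(\{0\})<\infty$. Let $E$ be the straight square of side $s<1/4$ centred in $\Omega$. Then $(E,0)\in\fT$ and $\tI(E,0)=(1+4s)\cJ_{e_1}(0)$, with or without closures. Let $n$ be a large multiple of $16$. Suppose that a cutset satisfies $\dis(\bR(\cE),E)<\delta$ and $V(\cE)<\delta n$.

First, some column with $0<x_1<1/8$ contains at most $9\delta n$ vertices of $\br(\cE)$. Truncating $\br(\cE)$ there shows that the horizontal flow through $[0,1/8]\times[0,1]$ is at most $(1+9M)\delta n$.

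Next, fix $a>0$ with $G(]a,M])>p_c(2)$. Let $X$ be the largest number of edge-disjoint vertical crossings of $[1/4,3/8]\times[0,1]$ by edges with $t(e)>a$. By Menger's theorem, $X$ is a maximal flow for Bernoulli capacities. So $\Prb(X\le cn)\le e^{-cn}$ for some $c>0$ independent of $s$ and $\delta$. If $\delta<s^2/2$, then $\br(\cE)$ contains a horizontal crossing of this rectangle, which meets all the vertical ones. At least $X-\delta n/a$ of the vertical crossings avoid $\cE$, and hence lie in $\br(\cE)$. They cover at least $(X-\delta n/a)n/2$ vertices, and this number is at most $\delta n^2$. Thus $X\le cn$ when $\delta$ is small.

The two rectangles are disjoint. So such a cutset exists with probability at most
\[\exp\Big(-n\big(\cJ_{e_1}((1+9M)\delta)+c-o(1)\big)\Big).\]
If $4s\cJ_{e_1}(0)<c$ and $\delta$ is small, this contradicts \eqref{LB}.

\end{document}
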